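\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Real}{\mathbb R}
\newcommand{\ind}{\mathbb I}
\newcommand{\dott}{\,\cdot\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Uniqueness with prescribed energy defect]{Uniqueness of weak solutions with prescribed energy defect for the Hunter--Saxton equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a weak solution of the Hunter--Saxton equation on the line, with $u_x$ square integrable in space and time, is determined by its initial value and its energy defect $(u_x^2)_t+(uu_x^2)_x$, and we give a formula for all such solutions. The same holds for the two-component system. We deduce that $\alpha$-dissipative solutions are unique for variable $\alpha$, under an optimal condition on the modulus of continuity of $\alpha$. We also show that conservative solutions $(u,\mu)$ are unique without any compatibility condition between $u$ and $\mu$.
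\end{abstract}
\maketitle

\section{Introduction}

We study the Cauchy problem on the line for
\begin{equation}\label{eq:HS}
\begin{aligned}
u_t+uu_x&=\frac14\Big(\int_{-\infty}^x e(t,z)\,dz-\int_x^\infty e(t,z)\,dz\Big),\qquad e=u_x^2+\rho^2,\\
\rho_t+(u\rho)_x&=0.
\end{aligned}
\end{equation}
For $\rho=0$ this is the Hunter--Saxton (HS) equation, a model for director fields in liquid crystals \cite{HS}. For general $\rho$ it is the two-component HS system. Smooth solutions satisfy $e_t+(ue)_x=0$, but waves can break in finite time, and the weak solutions that exist afterwards \cite{HZ,BC,BHR} need not obey this law. Its failure is measured by the \emph{energy defect}
\[
\E=e_t+(ue)_x,
\]
a distribution in which we include any jump of the energy at $t=0$.

Weak solutions are not determined by their initial value. A standard example, see \cite{CGH,GH}, is
\begin{equation}\label{eq:fan}
u(t,x)=\sgn(x)\min\Big(\frac{2|x|}{t},\frac t4\Big),\qquad \rho=0,
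\end{equation}
which has the same initial value as the zero solution. Its defect is a unit mass at the origin. Our main result (Theorem~\ref{thm:main}) is that the defect accounts for all non-uniqueness:

\smallskip\noindent
\emph{Two weak solutions of \eqref{eq:HS} with the same initial data and the same energy defect are equal.}
\smallskip

\noindent
Here a weak solution is any distributional solution with $u$ locally square integrable and $e\in L^1([0,T]\times\Real)$. Nothing is assumed about the sign or the regularity of $\E$.

Earlier uniqueness theorems concern particular ways of continuing past wave breaking. For dissipative solutions, which lose all the energy that concentrates, uniqueness is due to Dafermos \cite{D2}. Conservative solutions, for which $\E$ vanishes for $t>0$, were treated on the half-line by Bressan, Zhang, and Zheng \cite{BZZ}, and on the line by Grunert and Holden \cite{GH} and by Gao, Liu, and Wong \cite{GLW}. In between lie the $\alpha$-dissipative solutions \cite{GHR,GN}, which lose a fraction $\alpha$ of the concentrated energy. Gao and Liu \cite{GL} recently proved uniqueness for the two-component system and every constant $\alpha\in[0,1]$. For Lipschitz functions $\alpha(x)$, solutions were constructed by Grunert and Nordli \cite{GN}, and their uniqueness is stated as an open question in \cite{CG}. Arbitrary weak solutions of the HS equation were studied by Cie\'slak and Jamr\'oz \cite{CJ}, who showed that the dissipative one has the least energy. For the Camassa--Holm equation, Jamr\'oz \cite{J} attached measures of accretion and dissipation to arbitrary weak solutions. These are the precursors of the measures $\B$ and $\A$ below.

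The difficulty is that characteristics can both merge and branch. In \cite{GH,GLW,GL} a transported energy measure singles out one family of them, following an idea from \cite{BCZ}. A general weak solution comes with no such measure. Instead we take a maximal ordered family of characteristics. The distance between two of them is convex in time, so the label $\xi=y(0,\xi)+y(T,\xi)$ makes the family $y(t,\xi)$ Lipschitz continuous in $\xi$. For $\rho=0$, the derivative $q=y_\xi$ then solves $2qq_{tt}=q_t^2$. This equation can be integrated completely, which gives a formula for \emph{all} weak solutions (Theorem~\ref{thm:class}). It shows that $\E=\B-\A$, where the non-negative measure $\A$ records the energy absorbed at wave breaking and $\B$ the energy released.

Passing from $\E$ back to the solution is a separate problem, since $\E$ is given in Eulerian coordinates and $\A$ and $\B$ may cancel. Formally, a characteristic solves
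\[
\dddot\gamma=\frac14\int_\Real\sgn(\gamma-z)\,\E(t,z)\,dz,
\]
whose right-hand side is a measure in time and discontinuous in $\gamma$. A maximal function estimate shows that almost every characteristic is nevertheless determined until it breaks. This identifies $\A$, and hence $\B$. We then compare two arbitrary characteristics, one from each solution. The part $w$ of their distance that is due to released energy satisfies $w\dddot w\ge0$. Hence $2w\ddot w-\dot w^2\ge0$, and the two curves have the same speed whenever they meet.

Two further results follow. First, the relation $\E=-\alpha\A$ for $t>0$ is an Eulerian formulation of $\alpha$-dissipation, and the solutions of \cite{GN} satisfy it. In Theorem~\ref{thm:alpha} we show that it has exactly one solution if $\alpha(t,\dott)$ has a modulus of continuity $\omega$ with
\begin{equation}\label{eq:osgood}
\int_0^1\frac{dr}{(r^2\omega(r))^{1/3}}=\infty,
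\end{equation}
and that uniqueness fails for every concave modulus violating \eqref{eq:osgood}. Lipschitz functions are covered, and so is $\omega(r)\sim r|\log r|^3$, whereas no H\"older exponent below one suffices.

Second, we return to the formulation of \cite{GH}, in which $e\,dx$ is replaced by a measure $\mu$ with $\mu_t+(u\mu)_x=0$. There, and in \cite{GLW}, it is assumed among other things that $u$ is H\"older continuous, that $d\mu_{\rm ac}=u_x^2dx$ at all times, and that $\mu$ is absolutely continuous at almost all times. Theorem~\ref{thm:pair} shows that the two equations and $u_x\in L^2$ already give uniqueness, and that $L^2$ cannot be replaced by weak $L^2$ or by $L^p$ with $p<2$.

\section{Background}\label{sec:back}

We fix $0<T<\infty$ and write $S=[0,T]\times\Real$. A global solution is one that is a solution for every $T$. Test functions belong to $C_c^\infty([0,T)\times\Real)$. We write $\ind_A$ for the indicator function of $A$, $f_\#$ for the push-forward by $f$, and $s_+=\max(s,0)$, and we put $\sgn0=0$. Integrable functions are represented by finite Borel functions. The initial data satisfy
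\[
u_0\in H^1_{\rm loc}(\Real),\qquad u_0',\rho_0\in L^2(\Real),\qquad e_0=(u_0')^2+\rho_0^2.
\]

We consider functions $u$ with
\begin{equation}\label{eq:reg}
u\in L^2([0,T]\times[-R,R])\ \text{ for all }R>0,\qquad u_x\in L^2(S),
\end{equation}
and measurable families $\mu(t)$ of non-negative measures on $\Real$ with
\begin{equation}\label{eq:mu}
\int_0^T\mu(t,\Real)\,dt<\infty.
\end{equation}
With $g(t,x)=\frac14\int\sgn(x-z)\,d\mu(t,z)$, the weak form of $u_t+uu_x=g$ is
\begin{equation}\label{eq:weaku}
\iint_S\Big(u\phi_t+\frac12u^2\phi_x+g\phi\Big)dx\,dt+\int_\Real u_0\,\phi(0,x)\,dx=0
\end{equation}
for all test functions $\phi$. By Lemma~\ref{lem:char} below, \eqref{eq:reg}--\eqref{eq:weaku} imply that $u$ is continuous on $S$. For $f\in L^1_{\rm loc}(S)$ with a prescribed initial value $f_0$, we may therefore define the distribution $D_uf$, which stands for $f_t+(uf)_x$, by
\[
\langle D_uf,\phi\rangle=-\iint_S(\phi_t+u\phi_x)f\,dx\,dt-\int_\Real f_0\,\phi(0,x)\,dx.
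\]

\begin{definition}\label{def:weak}
A weak solution of \eqref{eq:HS} with initial data $(u_0,\rho_0)$ is a pair $(u,\rho)$ with $\rho\in L^2(S)$ such that \eqref{eq:reg} and \eqref{eq:weaku} hold with $d\mu(t)=e(t,x)\,dx$, and $D_u\rho=0$.
\end{definition}

\begin{definition}\label{def:defect}
For a weak solution put $e^-=u_x^2\,\ind_{\{u_x<0,\ \rho=0\}}$ and $e^+=e-e^-$, and define $e_0^\pm$ in the same way from the initial data. The energy defect, the absorbed energy, and the released energy are, respectively,
\[
\E=D_ue,\qquad \A=-D_ue^-,\qquad \B=D_ue^+.
\]
Thus $\E=\B-\A$.
\end{definition}

\subsection{On the dissipative flow}
The breaking time of $x\in\Real$ is
\[
\tau(x)=\begin{cases}-2/u_0'(x)&\text{if $u_0'(x)<0$ and $\rho_0(x)=0$},\\ \infty&\text{otherwise},\end{cases}
\]
and we put $W=\{x\mid\tau(x)<T\}$. The characteristics of the dissipative solution, cf.~\cite{BC}, are
\begin{equation}\label{eq:Y}
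Y(t,x)=x+tu_0(x)+\frac18\int_\Real\sgn(x-z)\big(t^2-(t-\tau(z))_+^2\big)e_0(z)\,dz.
\end{equation}
We use \eqref{eq:Y} only as a definition. It gives $Y(t,x)=x+O(1+|x|^{1/2})$ on $S$, and $Y_x=J$, where
\[
J(t,x)=\Big(\big(1+\tfrac t2u_0'(x)\big)^2+\tfrac{t^2}4\rho_0(x)^2\Big)\ind_{\{t<\tau(x)\}}.
\]
Note that $J(\dott,x)$ is of class $C^1$ and is positive exactly for $t<\tau(x)$.

\subsection{On monotone changes of variables}\label{sec:change}
Let $y\colon\Real\to\Real$ be non-decreasing, locally absolutely continuous, and onto. Then
\begin{equation}\label{eq:change}
\int_{y(\xi_1)}^{y(\xi_2)}f(x)\,dx=\int_{\xi_1}^{\xi_2}f(y(\xi))y'(\xi)\,d\xi
\end{equation}
whenever $f$ is non-negative or locally integrable. In particular, $y'=0$ a.e.\ on the preimage of a null set. All but countably many fibers of $y$ are single points, and the fiber through $\xi$ is a single point if $y'(\xi)>0$. Consequently, every $k\in L^1_{\rm loc}(\Real)$ that vanishes a.e.\ on $\{y'=0\}$ can be written as $k=f(y)y'$ with $f\in L^1_{\rm loc}(\Real)$.

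\section{Classification of weak solutions via Lagrangian coordinates}\label{sec:class}

In this section we derive a formula for an arbitrary weak solution and for its defect. The outcome is collected in Theorem~\ref{thm:class}.

\subsection{The differential equation satisfied by a characteristic}
In this subsection we assume only \eqref{eq:reg}--\eqref{eq:weaku}, with no relation between $\mu$ and $u_x$. After a change on a null set, $u(t,\dott)$ is continuous for every $t$, and
\[
|u(t,x)|\le k(t)(1+|x|),\qquad k(t)=\|u(t)\|_{L^2(0,1)}+\|u_x(t)\|_{L^2(\Real)},
\]
with $k\in L^2(0,T)$. A \emph{characteristic} is an absolutely continuous $\gamma\colon[0,T]\to\Real$ with $\dot\gamma=u(t,\gamma)$ a.e. By Carath\'eodory's existence theorem and Gronwall's inequality, a characteristic passes through every point of $S$. By the Arzel\`a--Ascoli theorem and dominated convergence, those that meet a given compact subset of $S$ form a compact subset of $C([0,T])$. The maximum and the minimum of two characteristics are again characteristics.

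The argument for part (i) of the next lemma goes back to Dafermos \cite{D1}, see also \cite{BCZ,GH}.

\begin{lemma}\label{lem:char}
{\rm(i)} Every characteristic $\gamma$ belongs to $W^{2,1}(0,T)$ and satisfies $\dot\gamma(0)=u_0(\gamma(0))$. For almost every $t$,
\[
\mu(t,\{\gamma(t)\})=0\qquad\text{and}\qquad\ddot\gamma(t)=g(t,\gamma(t)).
\]
{\rm(ii)} After a change on a null set of times, $u$ is continuous on $S$, $u(0,\dott)=u_0$, and $|u|\le K(1+|x|)$ for a constant $K$.
\end{lemma}

\begin{proof}
(i) Let $\psi\ge0$ be smooth with integral one and support in either $(0,1)$ or $(-1,0)$, and put $\psi_\eps(x)=\eps^{-1}\psi(x/\eps)$. Let $\theta\in C_c^\infty([0,T))$. Approximating $\gamma$ in $H^1(0,T)$ by smooth functions, we may use $\phi=\theta(t)\psi_\eps(x-\gamma(t))$ in \eqref{eq:weaku}. Since $\int\psi_\eps'=0$, this gives
\begin{multline*}
\iint_S(\dot\theta u+\theta g)\,\psi_\eps(x-\gamma)\,dx\,dt+\theta(0)\int_\Real u_0\,\psi_\eps(x-\gamma(0))\,dx\\
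=-\frac12\iint_S\theta\,\big(u-u(t,\gamma)\big)^2\psi_\eps'(x-\gamma)\,dx\,dt.
\end{multline*}
By the Cauchy--Schwarz inequality, the right-hand side is bounded by a constant times $\iint_{|x-\gamma(t)|<\eps}u_x^2\,dx\,dt$, which tends to zero with $\eps$. Dominated convergence on the left yields
\[
\dot\gamma(t)=u_0(\gamma(0))+\int_0^tg(s,\gamma(s)\pm)\,ds,
\]
where the sign depends on the support of $\psi$. Both signs are allowed, and $g(s,x+)-g(s,x-)=\frac12\mu(s,\{x\})$. This proves (i).

(ii) Two characteristics that meet at a time $t_0\in[0,T]$ have the same slope there. Otherwise we would have, for some $c>0$ and almost all $t$ near $t_0$,
\[
\int_\Real u_x^2(t,x)\,dx\ge\frac{(\dot\gamma_1(t)-\dot\gamma_2(t))^2}{|\gamma_1(t)-\gamma_2(t)|}\ge\frac c{|t-t_0|},
\]
contrary to \eqref{eq:reg}. Thus $\bar u(t,\gamma(t))=\dot\gamma(t)$ defines a function on $S$, and $\bar u(0,\dott)=u_0$. Since $|\ddot\gamma|\le\frac14\mu(t,\Real)$, the compact sets of characteristics described above are compact in $C^1([0,T])$. Hence $\bar u$ is continuous. Using a countable dense set of characteristics, we see that for almost every $t$ the continuous functions $\bar u(t,\dott)$ and $u(t,\dott)$ agree on a dense set, and so everywhere. Finally, the bound follows from $|\dot\gamma(t)|\le|u_0(\gamma(0))|+\frac14\int_0^T\mu(s,\Real)\,ds$ and $1+|\gamma(0)|\le(1+|\gamma(t)|)\exp\|k\|_{L^1}$.
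\end{proof}

From now on $u$ denotes the continuous representative. Ordered families of characteristics are a known tool for continuous solutions of balance laws \cite{ABC}. Here the monotonicity of $g(t,\dott)$ provides one that is Lipschitz continuous in the label. The proof is in the appendix.

\begin{lemma}\label{lem:family}
There is a function $y\colon S\to\Real$ such that every $y(\dott,\xi)$ is a characteristic, and every $y(t,\dott)$ is non-decreasing, onto, and Lipschitz continuous with constant one.
\end{lemma}

\subsection{The differential equation satisfied by $y_\xi(t,\xi)$}
Let now $(u,\rho)$ be a weak solution, take $y$ from Lemma~\ref{lem:family}, and put
\[
a=y(0,\dott),\qquad p=\rho_0(a)a',\qquad h=e(t,y)y_\xi.
\]
By \eqref{eq:change} we have $h\in L^1(S)$. Define
\[
q(t,\xi)=a'(\xi)\big(1+tu_0'(a(\xi))\big)+\frac12\int_0^t(t-s)h(s,\xi)\,ds,
\]
so that $q(\dott,\xi)\in W^{2,1}(0,T)$ for almost every $\xi$. For $\xi_1<\xi_2$ and $\gamma_i=y(\dott,\xi_i)$, Lemma~\ref{lem:char} gives $\ddot\gamma_2-\ddot\gamma_1=\frac12\int_{\xi_1}^{\xi_2}h\,d\xi$. Therefore
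\[
\int_{\xi_1}^{\xi_2}q\,d\xi=\gamma_2-\gamma_1,\qquad\int_{\xi_1}^{\xi_2}q_t\,d\xi=u(t,\gamma_2)-u(t,\gamma_1).
\]

Next, test $D_u\rho=0$ with $\theta(t)\big(\Psi_\eps(x-\gamma_1)-\Psi_\eps(x-\gamma_2)\big)$, where $\Psi_\eps'=\psi_\eps$. The error terms satisfy
\[
\Big|\int_\Real\rho\,\big(u-u(t,\gamma_i)\big)\psi_\eps(x-\gamma_i)\,dx\Big|\le\|\psi\|_{L^\infty}\int_{|x-\gamma_i|<\eps}e\,dx,
\]
and tend to zero in $L^1(0,T)$. Hence $\int_{\gamma_1}^{\gamma_2}\rho\,dx=\int_{\xi_1}^{\xi_2}p\,d\xi$ for almost every $t$. Letting $\xi_1,\xi_2$ run through the rationals and using \eqref{eq:change}, we obtain
\begin{equation}\label{eq:rel}
q=y_\xi,\qquad q_t=u_x(t,y)q,\qquad p=\rho(t,y)q,\qquad 2q_{tt}=h=e(t,y)q
\end{equation}
almost everywhere in $S$. Thus, for almost every $\xi$, the function $q=q(\dott,\xi)$ is non-negative and solves
\begin{equation}\label{eq:ode}
2qq_{tt}=q_t^2+p^2\quad\text{for almost every }t.
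\end{equation}

Fix such a $\xi$, and let $I$ be a connected component of $\{t\in[0,T]\mid q>0\}$. By \eqref{eq:ode}, $q$ is smooth on $I$, and differentiation gives $q_{ttt}=0$. So on $I$ the function $q$ is a polynomial of degree at most two, with discriminant $q_t^2-2qq_{tt}=-p^2$. Any zero of this polynomial is double, and hence it cannot vanish at both ends of $I$. It follows that $I$ contains $0$ or $T$.

A component containing $0$ exists exactly when $a'(\xi)>0$. On it, the values $q(0)$, $q_t(0)$, and $p$ determine the polynomial, and we find $q=a'J(t,a)$ and $I=[0,\tau(a))\cap[0,T]$. A component not containing $0$ has the form $(\sigma,T]$, and on it $q=\frac14b(t-\sigma)^2$ with $b>0$. If there is no such component, we put $b=\sigma=0$. The functions $b(\xi)$ and $\sigma(\xi)$ are measurable, since they can be read off from $q-a'J(\dott,a)$ and its time derivative at $t=T$. Altogether,
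\begin{equation}\label{eq:qh}
q=a'J(t,a)+\frac14b\,(t-\sigma)_+^2,\qquad h=a'e_0(a)\ind_{\{t<\tau(a)\}}+b\,\ind_{\{t>\sigma\}}.
\end{equation}
Since $h\in L^1(S)$ and distinct components are disjoint, the triplet $(a,b,\sigma)$ is admissible in the following sense.

\begin{definition}\label{def:triplet}
A triplet $(a,b,\sigma)$ is admissible if $a\colon\Real\to\Real$ is non-decreasing, locally absolutely continuous, and onto, the functions $b\colon\Real\to[0,\infty)$ and $\sigma\colon\Real\to[0,T)$ are Borel, and
\[
\int_\Real(T-\sigma)b\,d\xi<\infty,\qquad \sigma\ge\tau(a)\quad\text{a.e.\ on }\{a'b>0\}.
\]
\end{definition}

By Lemma~\ref{lem:char} and \eqref{eq:change},
\begin{equation}\label{eq:ytt}
y_{tt}(t,\xi)=g(t,y(t,\xi))=\frac14\int_\Real\sgn(\xi-\eta)h(t,\eta)\,d\eta.
\end{equation}
Inserting \eqref{eq:qh} and integrating twice, we arrive at
\begin{equation}\label{eq:y}
y(t,\xi)=Y(t,a(\xi))+\frac18\int_\Real\sgn(\xi-\eta)\,(t-\sigma(\eta))_+^2\,b(\eta)\,d\eta.
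\end{equation}
The solution is recovered from
\begin{equation}\label{eq:recover}
u(t,y(t,\xi))=y_t(t,\xi),\qquad\rho(t,x)\,dx=y(t,\dott)_\#\big(\rho_0(a)a'\,d\xi\big).
\end{equation}

\subsection{From admissible triplets to weak solutions}
Conversely, let $(a,b,\sigma)$ be admissible. Define $y$ by \eqref{eq:y}, $q$ and $h$ by \eqref{eq:qh}, and $p=\rho_0(a)a'$. Then $y$ and $y_t$ are continuous on $S$ and locally absolutely continuous in $\xi$, with derivatives $q\ge0$ and $q_t$. Moreover, $y\to\pm\infty$ as $\xi\to\pm\infty$, uniformly in $t$. For almost every $\xi$ the two terms of $q$ are never positive at the same time. Checking each term separately, we find
\[
qh=q_t^2+p^2,\qquad\text{and}\qquad q_t=p=h=0\ \text{ where }q=0.
\]
By Section~\ref{sec:change}, the relations $u(t,y)=y_t$ and $P(t,y)=\int_0^\xi p\,d\eta$ define continuous functions $u$ and $P$ on $S$ that are locally absolutely continuous in $x$. With $\rho=P_x$ we get \eqref{eq:rel} and \eqref{eq:recover}. In particular $\iint_Se=\iint_Sh<\infty$, and \eqref{eq:ytt} holds.

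Let $\phi$ be a test function. Evaluating $u$, $g$, $\phi$, and their derivatives at $(t,y)$, we have
\[
\partial_t\big(\phi(t,y)y_tq\big)=\big(u\phi_t+u^2\phi_x+g\phi+uu_x\phi\big)q,\qquad
\partial_t\big(\phi(t,y)p\big)=(\phi_t+u\phi_x)\rho q.
\]
Integrate over $S$, change variables, and use $\int uu_x\phi\,dx=-\frac12\int u^2\phi_x\,dx$. The result is \eqref{eq:weaku} and $D_u\rho=0$. So $(u,\rho)$ is a weak solution.

\subsection{The energy defect}
Let $X(\dott,x)$ be the leftmost curve of the family that starts at $x$, that is,
\[
X(t,x)=y\big(t,\min a^{-1}(\{x\})\big).
\]
Then $y(t,\xi)=X(t,a(\xi))$ whenever $a'(\xi)>0$. By \eqref{eq:rel} and \eqref{eq:qh},
\[
e^-(t,y)q=a'e_0(a)\ind_{\{t<\tau(a)<\infty\}},\qquad e^+(t,y)q=a'e_0(a)\ind_{\{\tau(a)=\infty\}}+b\,\ind_{\{t>\sigma\}}.
\]
Since $(\phi_t+u\phi_x)(t,y)=\frac d{dt}\phi(t,y)$, integration in time gives
\begin{equation}\label{eq:AB}
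\begin{aligned}
\langle\A,\phi\rangle&=\int_W\phi\big(\tau(x),X(\tau(x),x)\big)e_0(x)\,dx,\\
\langle\B,\phi\rangle&=\int_\Real\phi\big(\sigma(\xi),y(\sigma(\xi),\xi)\big)b(\xi)\,d\xi.
\end{aligned}
\end{equation}
We collect the results of this section.

\begin{theorem}\label{thm:class}
The weak solutions of \eqref{eq:HS} with initial data $(u_0,\rho_0)$ are exactly the pairs given by \eqref{eq:y} and \eqref{eq:recover} with an admissible triplet $(a,b,\sigma)$. For each of them, $\A$ and $\B$ are the non-negative measures \eqref{eq:AB}, and these are finite on $[0,t]\times\Real$ for every $t<T$.
\end{theorem}

\begin{remark}
By \eqref{eq:qh}, for almost every $t$,
\begin{equation}\label{eq:total}
\int_\Real e(t,x)\,dx=\int_{\{\tau>t\}}e_0\,dx+\int_{\{\sigma<t\}}b\,d\xi.
\end{equation}
The energy is thus least for $b=0$, in agreement with \cite{CJ}.
\end{remark}

\section{Uniqueness of weak solutions with prescribed defect}\label{sec:unique}

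Let $(u,\rho)$ and $(\tilde u,\tilde\rho)$ be weak solutions with the same initial data and the same defect $\E$. We represent both as in Theorem~\ref{thm:class}, and mark the objects belonging to the second one with a tilde. It suffices to prove that the solutions agree on every shorter time interval. After decreasing $T$, we may therefore assume that $b,\tilde b\in L^1(\Real)$.

\subsection{The characteristics up to wave breaking}
The use of a maximal function in the next proof is in the spirit of \cite{CDL}.

\begin{lemma}\label{lem:before}
For almost every $x$, and all $t\le\min(\tau(x),T)$, we have $X(t,x)=\tilde X(t,x)$ and
\begin{multline}\label{eq:X}
X(t,x)=x+tu_0(x)+\frac{t^2}8\int_\Real\sgn(x-z)e_0(z)\,dz\\
+\frac18\int\sgn\big(X(s,x)-z\big)(t-s)_+^2\,d\E(s,z).
\end{multline}
Moreover, $\sgn(X(s,x)-X(s,x'))=\sgn(x-x')$ for all $x'$ and all $s<\min(\tau(x),T)$.
\end{lemma}

\begin{proof}
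By continuity, it is enough to fix a rational $t_1\in(0,T)$ and prove the assertions on $[0,t_1]$ for almost every $x$ with $\tau(x)>t_1$. Put $j(z)=\min_{t\le t_1}J(t,z)$, so that $0\le j\le1$ and $j(x)>0$. Let $\kappa$ be the finite measure $e_0\,dx+a_\#(b\,d\xi)$. Discarding a null set, we may assume that $x$ is a Lebesgue point of $j$, that the fibers of $a$ and $\tilde a$ over $x$ are single points, and that
\begin{equation}\label{eq:maximal}
\sup_{\delta>0}\delta^{-1}\kappa([x-\delta,x+\delta])<\infty.
\end{equation}

Let $a(\xi)=x$. Both terms in \eqref{eq:y} are non-decreasing in the label. Hence there is $c>0$ such that
\begin{equation}\label{eq:sep}
|y(s,\eta)-X(s,x)|\ge\Big|\int_x^{a(\eta)}j(z)\,dz\Big|\ge c\min\big(|a(\eta)-x|,1\big)
\end{equation}
for all $\eta$ and all $s\le t_1$. In particular, $\sgn(X(s,x)-y(s,\eta))=\sgn(\xi-\eta)$. This proves the last assertion. Together with \eqref{eq:Y} and \eqref{eq:AB}, it also turns \eqref{eq:y} into \eqref{eq:X}. In the same way, $\tilde X(\dott,x)$ satisfies \eqref{eq:X}.

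If $0<\delta<c$, then \eqref{eq:sep}, \eqref{eq:AB}, and \eqref{eq:maximal} give
\[
|\E|\big(\{(s,z)\mid s\le t_1,\ |z-X(s,x)|\le\delta\}\big)\le\kappa\big([x-\delta/c,x+\delta/c]\big)\le M\delta
\]
for a constant $M$. Since $|\E|$ is finite, the left-hand side is at most $M\delta$ for all $\delta\ge0$ after increasing $M$. Put $\Delta(t)=\max_{s\le t}|X(s,x)-\tilde X(s,x)|$. The signs in the two versions of \eqref{eq:X} can differ only if $|z-X(s,x)|\le\Delta(s)$. Writing $(t-s)_+^2=2\int_0^t(t-s')\ind_{\{s\le s'\}}ds'$, we get
\[
\Delta(t)\le\frac14\int\ind_{\{|z-X(s,x)|\le\Delta(s)\}}(t-s)_+^2\,d|\E|(s,z)\le\frac M2\int_0^t(t-s')\Delta(s')\,ds'.
\]
By Gronwall's inequality, $\Delta=0$ on $[0,t_1]$.
\end{proof}

By \eqref{eq:AB}, the lemma gives $\A=\tilde\A$, and therefore
\begin{equation}\label{eq:sameB}
\B=\tilde\B.
\end{equation}
It also gives $\rho=\tilde\rho$, because $\rho(t,x)\,dx=X(t,\dott)_\#(\rho_0\,dx)$ and $\tau=\infty$ where $\rho_0\neq0$.

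\subsection{Comparison of two arbitrary characteristics}
Lemma~\ref{lem:before} says nothing about the region filled by released energy. To treat it, take any two labels $\xi,\tilde\xi$, and let $\gamma=y(\dott,\xi)$ and $\tilde\gamma=\tilde y(\dott,\tilde\xi)$. By symmetry we may assume $\tilde a(\tilde\xi)\le a(\xi)$. By \eqref{eq:y}, $\gamma-\tilde\gamma=\ell+w$ with the $C^1$ functions
\[
\ell(t)=\int_{\tilde a(\tilde\xi)}^{a(\xi)}J(t,x)\,dx\ge0,\qquad w(t)=\frac18\int(t-s)_+^2\,dm(s),
\]
where $m$ is the finite signed measure on $[0,T)$ given by
\[
m(I)=\int_{\{\sigma\in I\}}\sgn(\xi-\eta)\,b\,d\eta-\int_{\{\tilde\sigma\in I\}}\sgn(\tilde\xi-\eta)\,\tilde b\,d\eta.
\]

\begin{lemma}\label{lem:sign}
{\rm(i)} At every time $t$, either $\ell(t)=0$ or $w(t)\ge0$.

\noindent{\rm(ii)} The measure $w\,dm$ is non-negative.
\end{lemma}

\begin{proof}
(i) Suppose $\ell(t)>0$. Let $G$ be the set of $x\in(\tilde a(\tilde\xi),a(\xi))$ with $X(t,x)=\tilde X(t,x)$. By Lemma~\ref{lem:before}, $G$ contains almost every point of this interval at which $J(t,\dott)>0$. For $x_1<x_2$ in $G$ we have $\tilde\gamma(t)\le\tilde X(t,x_1)=X(t,x_1)$ and $X(t,x_2)\le\gamma(t)$. Hence
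\[
\int_{x_1}^{x_2}J(t,x)\,dx\le X(t,x_2)-X(t,x_1)\le\gamma(t)-\tilde\gamma(t).
\]
Letting $x_1\to\inf G$ and $x_2\to\sup G$, we get $\ell(t)\le\ell(t)+w(t)$.

(ii) Let $I$ be a Borel set of times on which $\gamma>\tilde\gamma$. The inequality $y(s,\eta)<\gamma(s)$ implies $\eta<\xi$, while $\eta\le\tilde\xi$ implies $\tilde y(s,\eta)\le\tilde\gamma(s)$. So \eqref{eq:AB} and \eqref{eq:sameB} give
\begin{align*}
\int_{\{\sigma\in I\}}\sgn(\xi-\eta)\,b\,d\eta&\ge2\B\big(\{s\in I,\ z<\gamma(s)\}\big)-\B(I\times\Real),\\
\int_{\{\tilde\sigma\in I\}}\sgn(\tilde\xi-\eta)\,\tilde b\,d\eta&\le2\B\big(\{s\in I,\ z\le\tilde\gamma(s)\}\big)-\B(I\times\Real).
\end{align*}
Thus $m\ge0$ on $\{\gamma>\tilde\gamma\}$, and in the same way $m\le0$ on $\{\gamma<\tilde\gamma\}$. Where $w>0$ we have $\gamma>\tilde\gamma$, since $\ell\ge0$. Where $w<0$ we have $\ell=0$ by (i), and so $\gamma<\tilde\gamma$.
\end{proof}

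We have $\dot w(0)=0$ and $\ddot w(t)=\frac14m([0,t])$ almost everywhere. Integration by parts therefore yields, for every $t<T$,
\begin{equation}\label{eq:key}
0\le\int_{[0,t]}w\,dm=w(t)\,m([0,t])-4\int_0^t\dot w\ddot w\,ds=w(t)\,m([0,t])-2\dot w(t)^2.
\end{equation}

Given $(t,x)$ with $0<t<T$, choose the labels so that $\gamma(t)=\tilde\gamma(t)=x$. Then $\ell(t)+w(t)=0$, and Lemma~\ref{lem:sign}~(i) forces $\ell(t)=w(t)=0$. Now \eqref{eq:key} gives $\dot w(t)=0$, and $\dot\ell(t)=0$ because $\ell$ has a minimum at $t$. Hence
\[
u(t,x)-\tilde u(t,x)=\dot\ell(t)+\dot w(t)=0.
\]
This completes the proof of the main result.

\begin{theorem}\label{thm:main}
Two weak solutions of \eqref{eq:HS}, in the sense of Definition~\ref{def:weak}, that have the same initial data and the same energy defect $\E$ are equal.
\end{theorem}

\begin{remark}
The defect cannot be replaced by the total energy. Suppose that waves break, so that $M=\int_We_0\,dx>0$. Given $x_*\in\Real$, let $a$ be continuous, equal to $x_*$ on $I=(x_*,x_*+M)$, and of slope one elsewhere. Put $b=\ind_I$, and choose $\sigma$ with $\sigma_\#(b\,d\xi)=\tau_\#(\ind_We_0\,dx)$. This triplet is admissible, and by \eqref{eq:total} its solution has $\int e\,dx=\int e_0\,dx$ for almost every $t$. Its measure $\B\ne0$ is carried by points within distance $MT^2/8$ of the curve $Y(\dott,x_*)$. Letting $x_*\to\infty$, we obtain infinitely many solutions that conserve the total energy.
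\end{remark}

\section{Uniqueness of $\alpha$-dissipative solutions}\label{sec:alpha}

We now let the defect depend on the solution. Let $\alpha\colon S\to[0,1]$ be a Borel function. Let $\nu$ be a finite non-negative measure on $\Real$ that is singular with respect to Lebesgue measure. It represents energy that is concentrated initially.

\begin{definition}\label{def:alpha}
A weak solution is $\alpha$-dissipative with initial data $(u_0,\rho_0,\nu)$ if
\[
\E=\delta_{t=0}\otimes\nu-\alpha\A.
\]
It is conservative if this holds with $\alpha=0$.
\end{definition}

In other words, the initial energy is $e_0\,dx+d\nu$, and
\[
e_t+(ue)_x=\alpha\,\big(e^-_t+(ue^-)_x\big).
\]
The product is well defined because $\A$ is a measure, by Theorem~\ref{thm:class}. The definition makes no reference to characteristics.

\subsection{The integral equation satisfied by the breaking points}
For an $\alpha$-dissipative solution and $x\in W$, let $\zeta(x)=X(\tau(x),x)$. We apply Lemma~\ref{lem:before}, with both solutions equal to the given one, at $t=\tau(x)$. Using \eqref{eq:Y} and \eqref{eq:AB}, we find for almost every $x\in W$ that
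\begin{equation}\label{eq:volterra}
\zeta(x)=\zeta_0(x)+\frac18\int_W\sgn(x-z)\big(\tau(x)-\tau(z)\big)_+^2\big(1-\alpha(\tau(z),\zeta(z))\big)e_0(z)\,dz,
\end{equation}
where
\[
\zeta_0(x)=Y(\tau(x),x)+\frac{\tau(x)^2}8\int_\Real\sgn(x-z)\,d\nu(z).
\]

\begin{lemma}\label{lem:bij}
The map $(u,\rho)\mapsto\zeta$ is a bijection from the $\alpha$-dissipative solutions with initial data $(u_0,\rho_0,\nu)$ onto the Borel solutions of \eqref{eq:volterra}, modulo null sets.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:before}, $\zeta$ does not depend on the triplet chosen to represent the solution. It determines $\A$, hence $\E$, and hence the solution by Theorem~\ref{thm:main}.

Conversely, let $\zeta$ solve \eqref{eq:volterra}, and let $N$ be a Borel null set that carries $\nu$. The function $a(\xi)=\sup\{x\mid x+\nu((-\infty,x))<\xi\}$ is non-decreasing, Lipschitz continuous, and onto, and $a_\#d\xi=dx+d\nu$. Put
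\[
(b,\sigma)=\begin{cases}
(1,0)&\text{on }a^{-1}(N),\\
\big((1-\alpha(\tau,\zeta))e_0,\ \tau\big)\circ a&\text{on }a^{-1}(W\setminus N),\\
(0,0)&\text{elsewhere}.
\end{cases}
\]
This triplet is admissible, since $a'=0$ a.e.\ on $a^{-1}(N)$. Over a point $x\in W\setminus N$ the fiber of $a$ is a single point, so \eqref{eq:y} shows that $X(\tau(x),x)$ equals the right-hand side of \eqref{eq:volterra}. Thus $X(\tau(x),x)=\zeta(x)$ a.e.\ on $W$. Now \eqref{eq:AB} gives $\B=\delta_{t=0}\otimes\nu+(1-\alpha)\A$, as required.
\end{proof}

\begin{remark}
Integrating the Lagrangian system of \cite{GN} twice in time gives, up to relabeling, formula \eqref{eq:y} with the triplet in this proof. The solutions constructed there are therefore $\alpha$-dissipative in the sense of Definition~\ref{def:alpha}.
\end{remark}

\subsection{Existence, uniqueness, and non-uniqueness}
Suppose first that $\alpha(t,\dott)$ is continuous for each $t$, and regard \eqref{eq:volterra} as a fixed point problem for $\zeta-\zeta_0$ in $L^2(W,e_0\,dx)$. The measure $e_0\,dx$ is finite and has the same null sets in $W$ as Lebesgue measure. The map $f\mapsto1-\alpha(\tau,\zeta_0+f)$ is continuous with bounded range, and the integral operator is compact because its kernel is bounded. By Schauder's theorem, \eqref{eq:volterra} has a solution.

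By a \emph{modulus} we mean a continuous, concave, non-decreasing function $\omega\colon[0,\infty)\to[0,1]$ that vanishes only at $0$. Condition \eqref{eq:osgood} is the Osgood condition for the equation $V'''=\omega(V)$. We need it in the following form, which is proved in the appendix.

\begin{lemma}\label{lem:osgood}
Let $\omega$ be a modulus.

\noindent{\rm(i)} Assume \eqref{eq:osgood}, and let $\lambda$ be a finite non-negative measure on $[0,T)$. If $v\ge0$ is continuous and $v(t)\le\frac12\int(t-s)_+^2\,\omega(v(s))\,d\lambda(s)$ on $[0,T]$, then $v=0$.

\noindent{\rm(ii)} If \eqref{eq:osgood} fails, then
\begin{equation}\label{eq:Z}
Z(t)=\frac14\int_0^t(t-s)^2\omega(Z(s))\,ds
\end{equation}
has a solution that is positive for all $t>0$.
\end{lemma}

Assume now that
\begin{equation}\label{eq:modulus}
|\alpha(t,x)-\alpha(t,x')|\le\omega(|x-x'|)\quad\text{for all }t,x,x',
\end{equation}
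where $\omega$ satisfies \eqref{eq:osgood}. Given two solutions $\zeta,\tilde\zeta$ of \eqref{eq:volterra}, put
\[
v(t)=\frac18\int_W(t-\tau(z))_+^2\,\omega\big(|\zeta(z)-\tilde\zeta(z)|\big)e_0(z)\,dz.
\]
Then $|\zeta-\tilde\zeta|\le v(\tau)$ almost everywhere. Lemma~\ref{lem:osgood}~(i) with $\lambda=\tau_\#(\ind_We_0\,dx)$ gives $v=0$, and so $\zeta=\tilde\zeta$.

Finally, let $\omega$ violate \eqref{eq:osgood}, and take
\begin{equation}\label{eq:cusp}
\alpha(x)=1-\omega(|x|),\quad u_0(x)=-\frac14\sgn(x)\min(12|x|,1)^{2/3},\quad\rho_0=0,\quad\nu=0.
\end{equation}
A modulus is subadditive, so \eqref{eq:modulus} holds. For $0<|x|<\frac1{12}$ we have $\tau(x)=(12|x|)^{1/3}$ and $e_0=4/\tau^2=|\tau'|$, and $\tau=\infty$ for $|x|>\frac1{12}$. For $x\in W$, the function $J(\tau(x),\dott)$ vanishes a.e.\ on $(-|x|,|x|)$. Since $Y(t,0)=0$ by symmetry, we get $\zeta_0=0$. The ansatz $\zeta(x)=\sgn(x)Z(\tau(x))$ with $Z\ge0$ then reduces \eqref{eq:volterra} to \eqref{eq:Z}. This equation has both the zero solution and a positive one.

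By Lemma~\ref{lem:bij}, these three facts give the following theorem.

\begin{theorem}\label{thm:alpha}
{\rm(i)} If $\alpha$ is Borel and continuous in $x$, then there is an $\alpha$-dissipative solution for all initial data $(u_0,\rho_0,\nu)$.

\noindent{\rm(ii)} If \eqref{eq:modulus} holds with a modulus satisfying \eqref{eq:osgood}, then this solution is unique. In particular, for every Lipschitz continuous $\alpha\colon\Real\to[0,1]$ there is exactly one global $\alpha$-dissipative solution.

\noindent{\rm(iii)} If a modulus violates \eqref{eq:osgood}, then the function $\alpha$ in \eqref{eq:cusp} satisfies \eqref{eq:modulus}, and the initial data in \eqref{eq:cusp} admit at least two $\alpha$-dissipative solutions for every $T>0$.
\end{theorem}

\section{Conservative solutions without compatibility conditions}\label{sec:pair}

In this section the unknown is a pair $(u,\mu)$, as in \cite{GH}. Let $\mu_0$ be a non-negative measure of finite mass $C$. We assume \eqref{eq:reg}--\eqref{eq:weaku} and
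\begin{equation}\label{eq:weakmu}
\int_0^T\!\!\int_\Real(\phi_t+u\phi_x)\,d\mu(t)\,dt+\int_\Real\phi(0,x)\,d\mu_0=0
\end{equation}
for all test functions, where $u$ is the continuous representative from Lemma~\ref{lem:char}. Following \cite{BZZ,CGH}, we work with the pseudo-inverse of the cumulative energy. The point is that Lemma~\ref{lem:char}~(i) replaces the assumption that $\mu$ is absolutely continuous.

\subsection{Uniqueness of $\mu$}
Use spatial cutoffs $\psi(x/R)$ in \eqref{eq:weakmu}, with $\psi=1$ on $[-1,1]$. Since $|u|\le K(1+|x|)$, the errors they cause are bounded by a constant times $\int_0^T\mu(t,\{|x|\ge R\})\,dt$, which tends to zero as $R\to\infty$. Hence, outside a null set of times, the measures $\mu(t)$ have mass $C$ and form a tight family. By \eqref{eq:weakmu} we can then redefine $\mu$ on a null set of times so that it is weakly continuous, with $\mu(0)=\mu_0$. The same cutoffs show that
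\begin{equation}\label{eq:moving}
\frac d{dt}\int_\Real\psi(x-ct)\,d\mu(t)=\int_\Real(u-c)\,\psi'(x-ct)\,d\mu(t)
\end{equation}
for every $c\in\Real$ and every smooth $\psi$ whose derivative has compact support.

For $0<\eta<C$ put
\[
F(t,x)=\mu(t,(-\infty,x]),\qquad\chi(t,\eta)=\inf\{x\mid F(t,x)>\eta\}.
\]
Fix $t_0$ and $\eps>0$, and let $x_0=\chi(t_0,\eta)$ and $c_0=u(t_0,x_0)$. Near $(t_0,x_0)$ we have $|u-c_0|\le\eps$. Apply \eqref{eq:moving} with $c=c_0\pm\eps$ and with non-increasing approximations of the indicator function of a half-line. For $(t,x)$ close to $(t_0,x_0)$ this gives
\[
F\big(t,x+c_0(t-t_0)-\eps|t-t_0|\big)\le F(t_0,x)\le F\big(t,x+c_0(t-t_0)+\eps|t-t_0|\big).
\]
Letting $x\uparrow x_0$ in the first inequality and $x\downarrow x_0$ in the second, we find
\[
|\chi(t,\eta)-x_0-c_0(t-t_0)|\le\eps|t-t_0|.
\]
Thus $\chi(\dott,\eta)$ is a characteristic. By Lemma~\ref{lem:char}~(i), for almost every $t$ it carries no mass, so that $F(t,\chi)=\eta$ and $\chi_{tt}=\frac14(2\eta-C)$. Therefore
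\[
\chi(t,\eta)=\chi(0,\eta)+tu_0(\chi(0,\eta))+\frac{t^2}8(2\eta-C),
\]
and $\mu(t)=\chi(t,\dott)_\#d\eta$ is determined by $(u_0,\mu_0)$.

\subsection{Uniqueness of $u$}
Two solutions with the same data now have the same source $g$. They belong to $H^1_{\rm loc}(S)$, because $u_t=g-uu_x$. With $w=u-\tilde u$ and $v=\frac12(u+\tilde u)$ we have $w_t+(vw)_x=0$, and the chain rule gives $|w|_t+(v|w|)_x=0$. Choose $K$ with $|v|\le K(1+|x|)$. Then the integral of $|w(t,\dott)|$ over $\{1+|x|\le R\exp(-Kt)\}$ is non-increasing in $t$ for every large $R$. It vanishes at $t=0$, so $u=\tilde u$.

As for existence, suppose that $d\mu_0\ge(u_0')^2dx$. Then $d\mu_0=((u_0')^2+\rho_0^2)\,dx+d\nu$ with $\rho_0\in L^2(\Real)$ and $\nu$ singular. Theorem~\ref{thm:alpha} with $\alpha=0$ provides a solution with $d\mu(t)=e\,dx$, and $\rho=0$ if $\rho_0=0$. This establishes our last theorem.

\begin{theorem}\label{thm:pair}
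Let $u_0\in H^1_{\rm loc}(\Real)$ with $u_0'\in L^2(\Real)$, and let $\mu_0$ be a finite non-negative measure. Up to null sets, at most one pair $(u,\mu)$ satisfies \eqref{eq:reg}--\eqref{eq:weaku} and \eqref{eq:weakmu}. Such a pair exists globally if $d\mu_0\ge(u_0')^2dx$. If $d\mu_{0,\rm ac}=(u_0')^2dx$, then it satisfies $d\mu(t)=u_x^2(t,x)\,dx$ for almost every $t$.
\end{theorem}

In particular, for the initial data considered in \cite{GH}, this pair is the solution found there. All the further conditions in \cite[Definition~2.3]{GH} therefore hold automatically.

\begin{remark}
The exponent $2$ in \eqref{eq:reg} is optimal. For $u_0=0$ and $\mu_0=\delta_0$, the solution in Theorem~\ref{thm:pair} is \eqref{eq:fan}. But
\[
u(t,x)=\sgn(x)\min\Big(\sqrt{|x|/2},\ \frac t4\Big),\qquad\mu(t)=\delta_0
\]
also satisfies \eqref{eq:weaku} and \eqref{eq:weakmu}. Indeed, $u$ is continuous, $u(t,0)=0$, and $u_t+(u^2/2)_x=\frac14\sgn(x)$ on both sides of the curves $|x|=t^2/8$. This $u$ is H\"older continuous with exponent $\frac12$, and $u_x^2=(8|x|)^{-1}\ind_{\{|x|<t^2/8\}}$. Hence $u_x(t,\dott)$ is bounded on $[0,T]$ in weak $L^2$ and in every $L^p(\Real)$ with $1\le p<2$.
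\end{remark}

\appendix
\section{Proofs of Lemmas~\ref{lem:family} and~\ref{lem:osgood}}

\begin{proof}[Proof of Lemma~\ref{lem:family}]
Order the characteristics pointwise, and let $\Lambda$ be a maximal totally ordered subset. A uniform limit of members of $\Lambda$ is comparable with every member, so $\Lambda$ is closed in $C([0,T])$.

We claim that the curves in $\Lambda$ cover $S$. Suppose that none passes through $(t_0,x_0)$, and let $\gamma_0$ be a characteristic that does. Put
\[
\gamma^-=\sup\{\gamma\in\Lambda\mid\gamma(t_0)<x_0\},\qquad\gamma^+=\inf\{\gamma\in\Lambda\mid\gamma(t_0)>x_0\},
\]
with $\gamma^\pm=\pm\infty$ if the corresponding set is empty. When the set is not empty, $\gamma^\pm$ is a characteristic, by compactness and the total order. We have $\gamma^-\le\gamma^+$. So $\min(\max(\gamma_0,\gamma^-),\gamma^+)$ is a characteristic through $(t_0,x_0)$ that is comparable with every member of $\Lambda$. This contradicts maximality.

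Put $L(\gamma)=\gamma(0)+\gamma(T)$. If $\gamma_1\le\gamma_2$, then $\gamma_2-\gamma_1$ is convex by Lemma~\ref{lem:char}, since $g(t,\dott)$ is non-decreasing. Hence
\begin{equation}\label{eq:lip}
0\le\gamma_2(t)-\gamma_1(t)\le L(\gamma_2)-L(\gamma_1)\quad\text{for all }t\in[0,T].
\end{equation}
It follows that $L$ is strictly increasing on $\Lambda$ and that $L(\Lambda)$ is closed. Because $\Lambda$ covers $S$, the set $L(\Lambda)$ is unbounded in both directions. It has no gaps either, since a point strictly between the two curves bounding a gap would not be covered. So $L(\Lambda)=\Real$. Let $y(\dott,\xi)$ be the member of $\Lambda$ with $L=\xi$. Then $y(t,\dott)$ is onto, and \eqref{eq:lip} gives the remaining properties.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:osgood}]
(i) For $0\le\theta\le T+\lambda([0,T))$ put
\[
t(\theta)=\sup\{t\in[0,T]\mid t+\lambda([0,t))\le\theta\}.
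\]
This map is non-decreasing, onto $[0,T]$, and Lipschitz continuous with constant one, and it pushes $d\theta$ forward to $dt+d\lambda$. Hence
\[
v(t(\theta))\le V(\theta):=\frac12\int_0^\theta(\theta-\theta')^2\,\omega\big(v(t(\theta'))\big)\,d\theta'.
\]
The functions $V$, $V'$, $V''$ vanish at $0$ and are non-decreasing, and $0\le V'''\le\omega(V)$. Therefore
\[
(V'')^2=2\int_0^\theta V''V'''\le2\omega(V)V',\qquad
\frac23(V')^{3/2}=\int_0^\theta(V')^{1/2}V''\le\sqrt{2\omega(V)}\,V.
\]
Thus $V'\le2(V^2\omega(V))^{1/3}$. By \eqref{eq:osgood} and Osgood's lemma, $V=0$.

(ii) Let $r_k=2^{-k}$ and $\delta_k=3(r_k/\omega(r_k))^{1/3}$. Since
\[
\delta_k\le6\int_{r_k/2}^{r_k}\frac{dr}{(r^2\omega(r))^{1/3}},
\]
the numbers $t_k=\sum_{i>k}\delta_i$, $k\ge0$, are finite and decrease to zero. Put $t_{-1}=\infty$, $Z_0(0)=0$, and $Z_0=r_k$ on $[t_k,t_{k-1})$. Denote the right-hand side of \eqref{eq:Z} by $\Phi Z$. For $t\ge t_k$,
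\[
\Phi Z_0(t)\ge\frac14\omega(r_{k+1})\int_{t_{k+1}}^{t_k}(t_k-s)^2ds=\frac{27}{12}r_{k+1}\ge r_k,
\]
so $\Phi Z_0\ge Z_0$. The operator $\Phi$ preserves order and $\Phi Z\le t^3/12$. Hence the iterates $\Phi^nZ_0$ increase to a solution $Z\ge Z_0$ of \eqref{eq:Z}.
\end{proof}

\end{document}
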